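\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\title{The optimal exponent in $C^{1,\beta}$ linearization of hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $C^{1,1}$ hyperbolic diffeomorphism of a Banach space with bump functions is known to be
$C^{1,\beta}$ linearizable if its spectrum satisfies a gap condition and a band condition.
The best exponent $\beta$ is known in the plane. We determine it in all dimensions, for
$C^{1,\alpha}$ diffeomorphisms with any $\alpha\in(0,1]$. We define an explicit number
$\beta_*$ from $\alpha$ and the spectral bands and prove, for $\beta\in[0,\alpha]$, that these data
guarantee $C^{1,\beta}$ linearization if and only if $\beta<\beta_*$. For $\alpha=1$ the gap
condition is thereby replaced with a non-resonance condition of Belitskii type, which cannot be
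weakened. In $\mathbb{R}^n$ the threshold $\beta_*$ is exact for every prescribed linear part, and it is
attained if that linear part is diagonalizable and $0<\beta_*<\alpha$.
The proof uses neither invariant manifolds nor invariant foliations.
\end{abstract}

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{re}{Remark}
\allowdisplaybreaks
\parskip 8pt

\section{Introduction}
\setcounter{equation}{0}

Consider a local diffeomorphism $F$ of a real Banach space $X$ with a fixed point at the origin $O$.
We assume that $\Lambda:=DF(O)$ is hyperbolic, i.e., its spectrum $\sigma(\Lambda)$ misses the unit
circle. A {\it linearization} of $F$ is a local change of coordinates $\Phi$ such that
\begin{align}
\Phi\circ F=\Lambda\circ\Phi
\label{conj}
\end{align}
near $O$. A mapping is $C^{1,\alpha}$, where $0<\alpha\le1$, if its derivative is $\alpha$-H\"older
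continuous, and $C^{1,0}$ means $C^1$. We ask for which $\beta$ a $C^{1,\alpha}$ mapping $F$ must
have a linearization that is $C^{1,\beta}$ together with its inverse.

The Hartman-Grobman theorem (\cite{Hart64,Pugh}) always provides a homeomorphism $\Phi$, while
Sternberg's theorem (\cite{Ster}) provides a smooth one if $F$ is very smooth and has no resonances up
to a high order. Between the two lies the theory of $C^1$ linearization.
In $\mathbb{R}^n$, Hartman \cite{Hart60} obtained it for all $C^{1,1}$ contractions.
Belitskii \cite{Bel73,Bel78} stated it for $C^{1,1}$ mappings whose eigenvalues satisfy
\begin{align}
|\lambda_i|\ne|\lambda_j|\,|\lambda_k| \qquad\mbox{whenever}\quad |\lambda_j|<1<|\lambda_k|,
\label{Bel}
\end{align}
and showed by examples that this condition cannot be dropped. Zhang, Lu and Zhang \cite{ZLZ} point out
that Belitskii's proof takes the spectral subspaces of $\Lambda$ to be invariant under $F$. They remove this
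assumption, even for random systems in $\mathbb{R}^n$, at the price of more smoothness: $F$ is $C^2$ for
$C^1$ linearization, and $C^{2,\alpha}$ for $C^{1,\beta}$ linearization with some $\beta>0$.
For $C^{1,\alpha}$ contractions of $\mathbb{R}^n$ see \cite{LZZ}.

In a Banach space the moduli of eigenvalues are replaced with bands. Suppose that $\log|\sigma(\Lambda)|$
is covered by disjoint intervals $[a_1,b_1],\dots,[a_m,b_m]$, listed from left to right, of which the first
$d$ are negative and the others positive. Contractions were treated by ElBialy \cite{ElB} and by Rodrigues and
Sol\`a-Morales \cite{RS1}, and an example in \cite{RS3} shows that the widths of the bands must be restricted.
Saddles with one band on each side were treated in \cite{RS2} and, for $C^{1,\alpha}$ mappings, by
Newhouse \cite{New}. For any number of bands, Zhang, Zhang and Jarczyk \cite[Theorem 1]{ZZJ} proved that a
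$C^{1,1}$ mapping is $C^{1,\beta}$ linearizable under the {\it gap condition}
\begin{align}
a_{d+1}-b_d>\max\{b_m,-a_1\}
\label{gap}
\end{align}
and the {\it band condition}
\begin{align}
b_i-a_i<-b_d \quad (i\le d),\qquad b_i-a_i<a_{d+1}\quad (i>d).
\label{band}
\end{align}
These hypotheses have been carried over to nonautonomous systems (see e.g. \cite{BDZ}), although in
$\mathbb{R}^n$ condition (\ref{gap}) is much stronger than (\ref{Bel}). The exponent $\beta$ of \cite{ZZJ} is
defined by a recursion over the bands. It is shown there to be sharp in the plane, up to an arbitrarily small
loss, and is conjectured to be sharp in general. The planar problem is by now well understood through the work of Stowe \cite{Sto},
of Zhang and Zhang \cite{ZZ11,ZZ14} and, for general moduli of continuity, of Tong and Li \cite{TL}.
We know of no determination of the optimal exponent for general spectra in higher dimensions.

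In this paper we solve the problem in the H\"older scale for any number of bands.
Formula (\ref{bstar}) below defines a number $\beta_*$ in terms of $\alpha$ and the bands.
Theorem \ref{thm-main} gives a $C^{1,\beta}$ linearization for every $\beta\in[0,\alpha]$ with $\beta<\beta_*$.
It also gives one for $\beta=\beta_*\in(0,\alpha)$ under a growth condition satisfied by all diagonalizable matrices.
Theorem \ref{thm-sharp} shows that $\beta_*$ cannot be improved for any system of bands, nor for any single
hyperbolic matrix. For $\alpha=1$ the inequality $\beta_*>0$ is equivalent to (\ref{band}) together with
\begin{align}
[a_i,b_i]\cap[a_j+a_k,\,b_j+b_k]=\emptyset \qquad\mbox{for all $i$ and all } j\le d<k.
\label{NRband}
\end{align}
Thus the sums of contractive and expansive bands may lie in any of the spectral gaps, whereas (\ref{gap}) confines
them to the central one. In $\mathbb{R}^n$ we obtain Belitskii's theorem for $C^{1,1}$ mappings, with the optimal
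H\"older exponent for $D\Phi$. Where the theorem of \cite{ZZJ} applies, $\beta_*$ is never smaller than the
exponent given there and can be strictly larger, so the conjecture mentioned above fails (Remark \ref{re-comp}).

The proof in \cite{ZZJ} decouples $F$ along invariant foliations and then linearizes one band after another.
Each change of coordinates makes the mapping less smooth, and the losses accumulate. We avoid this by finding
$\Phi^{-1}={\rm id}+h$ in one step from the equation
\begin{align}
h\circ\Lambda-\Lambda h=f\circ({\rm id}+h),\qquad f:=F-\Lambda,
\label{heq}
\end{align}
in which, as in the parameterization method (\cite{CFL}), the unknown is composed on the right only with a linear mapping.
First, we split mappings into differences along spectral subspaces. On each piece the left-hand side of
(\ref{heq}) is inverted by summing along either forward or backward orbits, an idea going back to
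Belitskii \cite{Bel73,Bel78}. Second, we measure each piece after composition with every power of $\Lambda$.
The main new point is that the resulting norm is controlled under the substitution
$h\mapsto f\circ({\rm id}+h)$, although $f$ is only $C^{1,\alpha}$ and preserves no subspace (Lemma \ref{lm-N}).
To reach the endpoint $\beta_*$ we also split a series at a scale-dependent index, as in \cite[Lemma 4]{ZZJ}.
Third, we use the classical device (cf. \cite{Lan}) of contracting a ball of a strong norm in a weaker norm.

Section 2 defines $\beta_*$ and the norms. The right-hand side of (\ref{heq}) is estimated in Section 3 and
the left-hand side is inverted in Section 4. Section 5 contains the linearization theorem and its comparison with
earlier results. The counterexamples are constructed in Section 6.

\section{Preliminaries}
\setcounter{equation}{0}

Fix $\alpha\in(0,1]$. A {\it system of bands} consists of integers $m\ge1$, $0\le d\le m$ and real numbers
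$a_i\le b_i$, $i=1,\dots,m$, such that
\begin{align}
a_1\le\cdots\le a_m,\quad b_1\le\cdots\le b_m,\quad b_i<0~~(i\le d),\quad a_i>0~~(i>d).
\label{bands}
\end{align}
The bands may overlap, and contractions ($d=m$) and expansions ($d=0$) are included.
We say that $\Lambda$ {\it has these bands} if $X=X_1\oplus\cdots\oplus X_m$ with closed subspaces $X_i$ and
\begin{align}
\Lambda={\rm diag}(\Lambda_1,\dots,\Lambda_m),\qquad
\sigma(\Lambda_i)\subset\{z\in\mathbb{C}:e^{a_i}\le|z|\le e^{b_i}\}.
\label{split}
\end{align}
For disjoint bands covering $\log|\sigma(\Lambda)|$, the spectral projections give such a splitting.
The projection onto $X_i$ is denoted by $\pi_i$. For a matrix $\Lambda$ we always take $a_i=b_i$ to be the distinct
values of $\log|\lambda|$, $\lambda\in\sigma(\Lambda)$.

Put $\bar b_j:=\min\{b_j,0\}$, $\bar a_k:=\max\{a_k,0\}$ and
\begin{align*}
{\cal P}:=\{(j,k):~1\le j\le d+1,~~d\le k\le m,~~j\le k\}.
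\end{align*}
This set consists of the mixed pairs $j\le d<k$, the contractive pairs $(j,d)$ and the expansive pairs $(d+1,k)$.
Define
\begin{align}
\beta_*:=\min_{1\le i\le m}~\min_{(j,k)\in{\cal P}}~
\max\Big\{\frac{a_i-b_k-\alpha\bar b_j}{b_k-\bar b_j},~\frac{a_j+\alpha\bar a_k-b_i}{\bar a_k-a_j}\Big\}.
\label{bstar}
\end{align}
Both denominators are nonnegative. A quotient with zero denominator is read as $+\infty$ if its numerator is positive
and as $-\infty$ otherwise. With
\begin{align*}
\theta^+_{jk}(\gamma):=(1+\gamma)b_k+(\alpha-\gamma)\bar b_j,\qquad
\theta^-_{jk}(\gamma):=(1+\gamma)a_j+(\alpha-\gamma)\bar a_k,
\end{align*}
the function $\theta^+_{jk}$ is nondecreasing, $\theta^-_{jk}$ is nonincreasing, and $\beta<\beta_*$ holds if and only if
\begin{align}
a_i>\theta^+_{jk}(\beta)\quad\mbox{or}\quad b_i<\theta^-_{jk}(\beta)
\qquad\mbox{for each $i$ and each }(j,k)\in{\cal P}.
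\label{NR}
\end{align}

We shall often use the following {\it symmetry}. Replace $\Lambda$ with $\Lambda^{-1}$ and reverse the order of the
subspaces. The bands become $[-b_i,-a_i]$, the integer $d$ becomes $m-d$, and the pair $(j,k)$ becomes
$(m+1-k,m+1-j)$. The two quotients in (\ref{bstar}) are exchanged, so $\beta_*$ is unchanged.

From here to the end of Section 4 we assume that
\begin{align}
\sup_{n\ge0}e^{-nb_i}\|\Lambda_i^n\|<\infty,\qquad \sup_{n\ge0}e^{na_i}\|\Lambda_i^{-n}\|<\infty,\qquad i=1,\dots,m,
\label{growth}
\end{align}
and we fix $\beta$ such that
\begin{align}
0<\beta\le\alpha\qquad\mbox{and}\qquad\mbox{either}~~\beta<\beta_*~~\mbox{or}~~\beta=\beta_*<\alpha.
\label{standing}
\end{align}
Give $X_i$ the equivalent norm $\sup_{n\ge0}\max\{e^{-nb_i}\|\Lambda_i^nx\|,e^{na_i}\|\Lambda_i^{-n}x\|\}$ and give $X$ the maximum
of these norms. Then
\begin{align*}
\|\Lambda_i\|\le e^{b_i},\qquad\|\Lambda_i^{-1}\|\le e^{-a_i},\qquad \|x\|=\max_i\|\pi_ix\|.
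\end{align*}
Let $B$ be the open unit ball and $B_n:=B\cap\Lambda^{-n}B$ for $n\in\mathbb{Z}$. These sets are convex.

As in \cite{ZZJ,New}, we assume that $X$ has a {\it $C^{1,\alpha}$ bump function}, i.e., a $C^{1,\alpha}$ function
$\chi:X\to\mathbb{R}$ with bounded support which equals $1$ near $O$. Every Hilbert space has one. After a dilation,
$\chi(x)=0$ for $\|x\|\ge1/2$. Up to the end of Section 4, $K$ denotes positive constants depending only on the bands,
$\alpha$, $\beta$ and $\chi$. Note that
\begin{align}
\sum_{n\in\mathbb{Z}:~\|\Lambda^nx\|<1}\|\Lambda^nx\|^\beta\le K,\qquad\forall x\in X.
\label{orbit}
\end{align}
Indeed, $\|\Lambda^nx\|^\beta\le\sum_i\|\Lambda^n\pi_ix\|^\beta$, each sequence $(\|\Lambda^n\pi_ix\|)_n$ decreases or increases
at least geometrically, and only its terms smaller than $1$ occur.

Let $P_{j,k}:=\pi_j+\cdots+\pi_k$, with $P_{j,k}:=0$ if $j>k$. For a mapping $g$ from $B$ or $X$ into a Banach space and for
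$j\le d<k$, put
\begin{align*}
\Delta_{jk}g&:=g\circ P_{j,k}-g\circ P_{j+1,k}-g\circ P_{j,k-1}+g\circ P_{j+1,k-1}.
\end{align*}
For the contractive and the expansive pairs put
\begin{align*}
\Delta_{jd}g:=g\circ P_{j,d}-g\circ P_{j+1,d},\qquad
\Delta_{d+1,k}g:=g\circ P_{d+1,k}-g\circ P_{d+1,k-1}.
\end{align*}
These operators commute with $g\mapsto g\circ\Lambda$ and with linear operators acting on the values of $g$.

\begin{lm}
The operators $\Delta_{jk}$, $(j,k)\in{\cal P}$, are idempotent, the product of two different ones is zero,
and $\sum_{(j,k)\in{\cal P}}\Delta_{jk}g=g-g(O)$.
\label{lm-dec}
\end{lm}

{\bf Proof}. The operators $R_jg:=g\circ P_{j,m}$ and $S_kg:=g\circ P_{1,k}$ commute and satisfy
$R_jR_{j'}=R_{\max\{j,j'\}}$ and $S_kS_{k'}=S_{\min\{k,k'\}}$. Hence each of the families
\begin{align*}
\{R_1-R_2,\dots,R_d-R_{d+1},R_{d+1}\},\qquad\{S_d,S_{d+1}-S_d,\dots,S_m-S_{m-1}\}
\end{align*}
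consists of mutually annihilating idempotents whose sum is the identity. The products of a member of the first family
with a member of the second are the $\Delta_{jk}$ and the operator $R_{d+1}S_d:g\mapsto g(O)$. \qquad$\Box$

To $(j,k)\in{\cal P}$ and $n\in\mathbb{Z}$ we attach two scales
\begin{align*}
(s,u):=(e^{n\bar b_j},e^{nb_k})~~\mbox{if }n\ge0,\qquad (s,u):=(e^{n\bar a_k},e^{na_j})~~\mbox{if }n\le0.
\end{align*}
They satisfy $s\le\min\{1,u\}$ and $\|\Lambda^nP_{j,k}\|\le u$. For $\gamma\in\{0,\beta\}$ define the weights
\begin{align*}
w^\gamma_{jk}(n):=u^{1+\gamma}s^{\alpha-\gamma},\qquad W^\gamma_{jk}(n):=\max\{w^\gamma_{jk}(n),\,s\}.
\end{align*}
Thus $w^\gamma_{jk}(n)=\exp(n\theta^\pm_{jk}(\gamma))$ for $\pm n\ge0$. The symmetry, combined with $n\mapsto-n$, preserves
the scales, the weights and the operators $\Delta_{jk}$.

For $h$ defined on $B$ with $h(O)=O$, write $h_{jk,n}:=(\Delta_{jk}h)\circ\Lambda^n$.
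Let $\|h\|_{(0)}$ be the least $L\in[0,\infty]$ such that
\begin{align*}
\|h_{jk,n}(x)\|\le LW^0_{jk}(n)
\end{align*}
for all $(j,k)\in{\cal P}$, $n\in\mathbb{Z}$ and $x\in B_n$. If $h$ is $C^1$, let $\|h\|_{(1)}$ be the least $L$ such that
\begin{align*}
\|Dh_{jk,n}(x)\|\le LW^0_{jk}(n),\qquad
\|Dh_{jk,n}(x)-Dh_{jk,n}(y)\|\le LW^\beta_{jk}(n)\|x-y\|^\beta
\end{align*}
for all $(j,k)\in{\cal P}$, $n\in\mathbb{Z}$ and $x,y\in B_n$. The mean value inequality gives $\|h\|_{(0)}\le\|h\|_{(1)}$.
Moreover $\|{\rm id}\|_{(1)}\le1$, because $\Delta_{jd}\,{\rm id}=\pi_j$, $\Delta_{d+1,k}\,{\rm id}=\pi_k$ and the mixed pieces of
${\rm id}$ vanish. We shall solve (\ref{heq}) in the set
\begin{align*}
{\cal K}:=\{h\in C^1(B,X):~h(O)=O,~Dh(O)=0,~\|h\|_{(1)}\le m^{-2}\}.
\end{align*}
All weights equal $1$ at $n=0$ and ${\cal P}$ has at most $m^2$ elements. By Lemma \ref{lm-dec}, every $h\in{\cal K}$ therefore satisfies
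\begin{align}
\|Dh(x)\|\le1,\qquad\|Dh(x)-Dh(y)\|\le\|x-y\|^\beta,\qquad\forall x,y\in B.
\label{hB}
\end{align}
In particular, $h(B)\subset B$.

\begin{lm}
The set ${\cal K}$ is complete in the metric $\|h-\tilde h\|_{(0)}$.
\label{lm-compl}
\end{lm}

{\bf Proof}. By Lemma \ref{lm-dec}, a Cauchy sequence $(h_\nu)$ converges uniformly on $B$ to some $h$.
For $g:=h_\nu-h_\mu$, Taylor's formula and (\ref{hB}) give
\begin{align*}
\|Dg(x)\|\le 2t^{-1}\sup_B\|g\|+2t^\beta,\qquad 0<t<1-\|x\|.
\end{align*}
So $(Dh_\nu)$ converges uniformly on every ball $\|x\|\le c<1$. Hence $h$ is $C^1$ and $Dh_\nu\to Dh$ pointwise.
The inequalities defining the two norms pass to pointwise limits, and therefore $h\in{\cal K}$ and
$\|h_\nu-h\|_{(0)}\to0$. \qquad$\Box$

\section{Estimates of the nonlinear term}
\setcounter{equation}{0}

Let $F$ be $C^{1,\alpha}$. After replacing $F(x)$ with $\epsilon^{-1}F(\epsilon x)$, we may assume that $f=F-\Lambda$
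is defined on $2B$ and that the $\alpha$-H\"older constant of $Df$ there is at most $\eta$, where $\eta>0$ is as small as we
wish. Put $\varphi(x,y):=\chi(x)f(x+y)$ on $B\times B$, and use the maximum norm on $X\times X$. Then $\varphi$ and $D\varphi$
vanish at the origin and
\begin{align}
\|D\varphi(z)-D\varphi(\tilde z)\|\le K\eta\|z-\tilde z\|^\alpha,\qquad\forall z,\tilde z\in B\times B.
\label{phi}
\end{align}
For $h\in{\cal K}$ define $({\cal N}h)(x):=\varphi(x,h(x))$ for $x\in B$ and $({\cal N}h)(x):=O$ otherwise.
The mapping ${\cal N}h$ is $C^1$ on $X$, vanishes for $\|x\|\ge1/2$ and equals $f\circ({\rm id}+h)$ near $O$.
Its value and its derivative at $O$ are zero.

\begin{lm}
Let $h,\tilde h\in{\cal K}$ and $(j,k)\in{\cal P}$. Put $G_n:=(\Delta_{jk}{\cal N}h)\circ\Lambda^n$ and
$\tilde G_n:=(\Delta_{jk}{\cal N}\tilde h)\circ\Lambda^n$. Then, for all $n\in\mathbb{Z}$ and $x,y\in B$,
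\begin{align}
\|DG_n(x)\|&\le K\eta\,w^0_{jk}(n),
\label{N1}\\
\|DG_n(x)-DG_n(y)\|&\le K\eta\,\xi_n\,w^\beta_{jk}(n)\|x-y\|^\beta,
\label{N2}\\
\|G_n(x)-\tilde G_n(x)\|&\le K\eta\,w^0_{jk}(n)\|h-\tilde h\|_{(0)},
\label{N3}
\end{align}
with numbers $\xi_n=\xi_n(x,y)\in[0,K]$. If $\beta<\alpha$, then in addition
\begin{align}
\sum_{n\ge0}\xi_n\le K~~\mbox{when }b_k>\bar b_j,\qquad
\sum_{n\le0}\xi_n\le K~~\mbox{when }a_j<\bar a_k.
\label{N4}
\end{align}
\label{lm-N}
\end{lm}

These estimates hold on all of $B$ and involve the smaller weights $w$, although $h$ is controlled only on $B_n$ and
by the weights $W$. Property (\ref{N4}) is needed only for $\beta=\beta_*$.

{\bf Proof}. By the symmetry it suffices to consider $n\ge0$. Write $G:={\cal N}h$, $w^\gamma:=w^\gamma_{jk}(n)$, and let $s,u$ be
the scales of $(j,k)$ and $n$. Since $s\le u$ and $\alpha\le1$,
\begin{align}
u^\alpha s=w^\gamma\,(s/u)^{1-\alpha+\gamma}\le w^\gamma\,(s/u)^\gamma,\qquad\gamma\in\{0,\beta\}.
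\label{us}
\end{align}
The mapping $G_n$ is either of the form
\begin{align*}
E(x):=G(\Lambda^nPx)-G(\Lambda^nQx)
\end{align*}
or a difference of two mappings of this form. Here $P=P_{j,\ell}$ with $d\le\ell\le k$, while $Q=P_{j+1,\ell}$ if $j\le d$
and $Q=0$ if $j=d+1$. So it is enough to estimate $E$.

Let $\rho(x):=\|\Lambda^nP_{d+1,\ell}x\|$. For $x\in B$ the contractive components of $\Lambda^nx$ have norm less than $1$.
Hence
\begin{align*}
\Omega:=\{x\in B:\|\Lambda^nPx\|<1\}=\{x\in B:\rho(x)<1\}.
\end{align*}
Both terms of $E$ vanish where $\rho>1/2$. In particular $E$ and $DE$ vanish on $B\setminus\Omega$.

Let $H:=({\rm id},h)$ and define $U(x):=H(\Lambda^nPx)$ and $V(x):=H(\Lambda^nQx)$ on the convex set $\Omega$.
Fix distinct $x,y\in\Omega$ and put
\begin{align*}
t:=\|x-y\|\le2,\qquad r:=\|\Lambda^nPx\|\le\min\{1,u\}.
\end{align*}
We have $\|\Lambda^n(P-Q)x\|\le s$, because $P-Q=\pi_j$ if $j\le d$ and $s=1$ otherwise. Thus (\ref{hB}) gives
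$\|U(x)\|,\|V(x)\|\le r$ and, on $\Omega$,
\begin{align}
\|U-V\|\le s,\qquad\|DU\|,\|DV\|\le u,\qquad\|DU(x)-DU(y)\|\le u^{1+\beta}t^\beta.
\label{UV1}
\end{align}
Furthermore, $Z:=U-V$ is the sum of the mappings $H_{jk',n}\circ P$ over all $k'\le\ell$ with $(j,k')\in{\cal P}$.
Since $P\Omega\subset B_n$, $\|H\|_{(1)}\le1$ and $W^\gamma_{jk'}(n)\le W^\gamma_{jk}(n)$, we obtain
\begin{align}
\|DZ\|\le K(w^0+s),\qquad\|DZ(x)-DZ(y)\|\le K(w^\beta+s)t^\beta.
\label{UV2}
\end{align}
On $\Omega$ we have $E=\varphi\circ U-\varphi\circ V$, so that
\begin{align*}
DE=A\,DU+C\,DZ,\qquad A:=D\varphi\circ U-D\varphi\circ V,\qquad C:=D\varphi\circ V.
\end{align*}
By (\ref{phi}) and (\ref{UV1}),
\begin{align*}
&\|A(x)\|\le K\eta\min\{s,r\}^\alpha,&&\|A(x)-A(y)\|\le K\eta\min\{s,ut\}^\alpha,\\
&\|C(x)\|\le K\eta\,r^\alpha,&&\|C(x)-C(y)\|\le K\eta\min\{1,ut\}^\alpha.
\end{align*}
It follows from (\ref{us}) that $\|DE(x)\|\le K\eta(s^\alpha u+w^0+u^\alpha s)\le K\eta w^0$. This proves (\ref{N1}).

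For (\ref{N2}) we split $DE(x)-DE(y)$ into four terms. With $\tau:=ut/s$, inequalities (\ref{us})-(\ref{UV2}) give
\begin{align*}
\|(A(x)-A(y))DU(y)\|&\le K\eta\,u\min\{s,ut\}^\alpha
=K\eta\,w^\beta t^\beta\min\{\tau^{-\beta},\tau^{\alpha-\beta}\},\\
\|A(x)(DU(x)-DU(y))\|&\le K\eta\,s^{\alpha-\beta}r^\beta u^{1+\beta}t^\beta=K\eta\,w^\beta t^\beta r^\beta,\\
\|(C(x)-C(y))DZ(y)\|&\le K\eta\{(ut)^\beta w^0+(ut)^\alpha s\}\le K\eta\,w^\beta t^\beta\{s^\beta+(s/u)^\beta\},\\
\|C(x)(DZ(x)-DZ(y))\|&\le K\eta\,(r^\alpha w^\beta+u^\alpha s)t^\beta\le K\eta\,w^\beta t^\beta\{r^\beta+(s/u)^\beta\}.
\end{align*}
If $j=d+1$ then $C=0$ and the last two terms are absent. Setting $\iota:=1$ for $j\le d$ and $\iota:=0$ for $j=d+1$, we get
\begin{align}
\|DE(x)-DE(y)\|\le K\eta\,w^\beta t^\beta\big(\min\{\tau^{-\beta},\tau^{\alpha-\beta}\}+(s/u)^\beta+\iota s^\beta+r^\beta\big).
\label{Ehold}
\end{align}
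The right-hand side depends on $y$ only through $t$ and is nondecreasing in $t$. Therefore (\ref{Ehold}) remains true for
$x\in\Omega$ and $y\in B\setminus\Omega$. In fact, if $\rho(x)>1/2$ then the left-hand side is zero. Otherwise we apply (\ref{Ehold})
to $x$ and a point $y'$ of the segment $[x,y]$ with $\rho(y')=3/4$, and use $DE(y')=0=DE(y)$.
Consequently $E$ satisfies (\ref{N2}) for all distinct $x,y\in B$ with
\begin{align*}
\xi_n:=\min\{\tau^{-\beta},\tau^{\alpha-\beta}\}+(s/u)^\beta+\iota s^\beta+r_n(x)^\beta+r_n(y)^\beta,
\end{align*}
where $r_n(x):=\|\Lambda^nPx\|$ if this number is less than $1$ and $r_n(x):=0$ otherwise.
Each of the five terms is at most $1$. The last three have bounded sums over $n\ge0$, by (\ref{orbit}) and because
$s=e^{nb_j}$ with $b_j<0$ when $\iota=1$. If $b_k>\bar b_j$, then $u/s$ and $\tau$ are increasing geometric sequences in $n$
with ratio $e^{b_k-\bar b_j}$, so the second term is summable. If also $\beta<\alpha$, we sum the first term separately over
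$\tau\le1$ and over $\tau>1$ and obtain two geometric series bounded independently of $t$.
Adding the numbers $\xi_n$ of the at most two mappings $E$ proves (\ref{N2}) and (\ref{N4}).

Finally, let $g:=h-\tilde h$. On $B$ we have ${\cal N}h-{\cal N}\tilde h=Jg$, where
\begin{align*}
J(x):=\int_0^1\partial_y\varphi\big(x,\tilde h(x)+\vartheta g(x)\big)\,d\vartheta.
\end{align*}
By (\ref{hB}) and (\ref{phi}), $J(O)=0$ and $J$ is $\alpha$-H\"older with constant $K\eta$.
Let $\tilde E$ correspond to $\tilde h$. Outside $\Omega$ both $E$ and $\tilde E$ vanish. For $x\in\Omega$, put
$p:=\Lambda^nPx$ and $q:=\Lambda^nQx$. Then
\begin{align*}
E(x)-\tilde E(x)=(J(p)-J(q))g(p)+J(q)(g(p)-g(q)).
\end{align*}
As in (\ref{UV2}), $\|g(p)-g(q)\|\le K(w^0+s)\|g\|_{(0)}$. Also, $g(p)$ is the sum of $g_{j'k',n}(Px)$ over the pairs
$(j',k')\in{\cal P}$ with $j'\ge j$ and $k'\le\ell$, and for these pairs $W^0_{j'k'}(n)\le e^{nb_{k'}}\le u$.
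Hence $\|g(p)\|\le Ku\|g\|_{(0)}$, and by (\ref{us})
\begin{align*}
\|E(x)-\tilde E(x)\|\le K\eta\{s^\alpha u+r^\alpha(w^0+s)\}\|g\|_{(0)}\le K\eta\,w^0\|g\|_{(0)}.
\end{align*}
This proves (\ref{N3}). \qquad$\Box$

\section{Solution of the cohomological equation}
\setcounter{equation}{0}

We now invert the left-hand side of (\ref{heq}). Call a triple $(i,j,k)$, where $(j,k)\in{\cal P}$, {\it forward} if the
first quotient in (\ref{bstar}) is at least the second, and {\it backward} otherwise. The first quotient of a forward triple
is at least $\beta_*$. Hence (\ref{standing}) gives
\begin{align}
a_i>\theta^+_{jk}(0),\qquad a_i\ge\theta^+_{jk}(\beta),
\label{fwd}
\end{align}
and equality is possible only if $\beta<\alpha$ and $b_k>\bar b_j$. Backward triples have the symmetric property.
For $h\in{\cal K}$ define
\begin{align}
T_{ijk}h:=\left\{
\begin{array}{ll}
-\sum_{p\ge0}\Lambda_i^{-p-1}\pi_i(\Delta_{jk}{\cal N}h)\circ\Lambda^p &\mbox{for forward triples},\\[2mm]
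\phantom{-}\sum_{p\ge1}\Lambda_i^{p-1}\pi_i(\Delta_{jk}{\cal N}h)\circ\Lambda^{-p} &\mbox{for backward triples},
\end{array}\right.
\label{series}
\end{align}
and let ${\cal T}h$ be the sum of $T_{ijk}h$ over all triples.

\begin{lm}
For $h\in{\cal K}$ the series {\rm(\ref{series})} and their derivatives converge uniformly on $B$. The mapping ${\cal T}h$ and
its derivative vanish at $O$, and
\begin{align}
({\cal T}h)\circ\Lambda-\Lambda\,{\cal T}h={\cal N}h\qquad\mbox{on }B_1.
\label{cohom}
\end{align}
Moreover, for all $h,\tilde h\in{\cal K}$,
\begin{align}
\|{\cal T}h\|_{(1)}\le K\eta,\qquad\|{\cal T}h-{\cal T}\tilde h\|_{(0)}\le K\eta\|h-\tilde h\|_{(0)}.
\label{Test}
\end{align}
\label{lm-T}
\end{lm}

{\bf Proof}. The symmetry turns a backward series into a forward one, apart from the missing term $p=0$ and a fixed
linear factor. So we only estimate the series of a forward triple. We omit the indices $j,k$ from $w$, $W$ and $\theta^\pm$.
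Put $\xi^0_p:=1$ and $\xi^\beta_p:=\xi_p$, with $\xi_p$ as in Lemma \ref{lm-N}. We claim that, for $\gamma\in\{0,\beta\}$,
\begin{align}
\sum_{p\ge n}e^{-a_i(p-n)}w^\gamma(p)\,\xi^\gamma_p\le KW^\gamma(n)\qquad\mbox{if $n\ge0$ or $k>d$}.
\label{sum}
\end{align}

For $n\ge0$ the sum equals $w^\gamma(n)\sum_{p\ge n}e^{-(a_i-\theta^+(\gamma))(p-n)}\xi^\gamma_p$.
If $a_i>\theta^+(\gamma)$, the last series is dominated by a geometric one. Otherwise we are in the case of equality in
(\ref{fwd}), and the series is bounded by (\ref{N4}).

For $n<0$ and $k>d$, let $\theta:=\min\{\theta^-(\gamma),a_k\}$, so that $w^\gamma(p)\le W^\gamma(p)=e^{\theta p}$ for $p\le0$.
We have $\theta<a_i$. Indeed, if $j=d+1$ then $\theta\le b_k=\theta^+(0)<a_i$, and if $j\le d$ then
\begin{align*}
\theta\le\theta^-(0)=a_j+\alpha a_k\le a_k+\alpha a_j\le\theta^+(0)<a_i.
\end{align*}
Hence the terms with $n\le p<0$ contribute at most $Ke^{\theta n}$. By the case $n=0$, the terms with $p\ge0$ contribute at most
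$Ke^{a_in}\le Ke^{\theta n}$. This proves (\ref{sum}).

By (\ref{N1}) and (\ref{sum}) with $n=0$, the differentiated series converges uniformly on $B$. So does the series itself,
since its terms vanish at $O$. Their derivatives vanish at $O$ as well. In the notation of Lemma \ref{lm-N},
\begin{align*}
(T_{ijk}h)\circ\Lambda^n=-\sum_{p\ge n}\Lambda_i^{n-p-1}\pi_iG_p\quad\mbox{on }B_n,\qquad
\|\Lambda_i^{n-p-1}\|\le Ke^{-a_i(p-n)}.
\end{align*}
Denote this mapping by $g_n$, and the one corresponding to $\tilde h$ by $\tilde g_n$. If $n\ge0$ or $k>d$, then
(\ref{N1})-(\ref{N3}) and (\ref{sum}) give, for $x,y\in B_n$,
\begin{align}
\begin{split}
\|Dg_n(x)\|&\le K\eta W^0(n),\\
\|Dg_n(x)-Dg_n(y)\|&\le K\eta W^\beta(n)\|x-y\|^\beta,\\
\|g_n(x)-\tilde g_n(x)\|&\le K\eta W^0(n)\|h-\tilde h\|_{(0)}.
\end{split}
\label{gn}
\end{align}
In the remaining case $n<0$, $k=d$, we have $s=1\le u$ and $W^\gamma(n)=u^{1+\gamma}$. Since $g_n=g_0\circ\Lambda^nP_{j,d}$ on $B_n$
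and $\|\Lambda^nP_{j,d}\|\le u$, the inequalities (\ref{gn}) follow from those for $n=0$ by the chain rule.

By Lemma \ref{lm-dec}, $\Delta_{jk}{\cal T}h=\sum_iT_{ijk}h$. Thus (\ref{gn}) and its backward counterpart prove (\ref{Test}).
Finally, shifting the index in either series (\ref{series}) shows that
$(T_{ijk}h)\circ\Lambda-\Lambda_iT_{ijk}h=\pi_i\Delta_{jk}{\cal N}h$ on $B_1$. Summing over all triples and using Lemma \ref{lm-dec} once more, we
obtain (\ref{cohom}). \qquad$\Box$

\section{Main results}
\setcounter{equation}{0}

We no longer assume (\ref{growth}) and (\ref{standing}).

\begin{thm}
Let $\alpha\in(0,1]$ and let $X$ be a Banach space with a $C^{1,\alpha}$ bump function. Let $F$ be a $C^{1,\alpha}$ mapping
from a neighborhood of $O$ into $X$ such that $F(O)=O$ and $\Lambda=DF(O)$ satisfies {\rm(\ref{bands})-(\ref{split})}.
Let $\beta_*$ be given by {\rm(\ref{bstar})}. Then $F$ has a $C^{1,\beta}$ linearization $\Phi$ with $\Phi(O)=O$ and
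$D\Phi(O)={\rm id}$ in each of the following cases:
\begin{description}
\item{\rm(i)} $0\le\beta\le\alpha$ and $\beta<\beta_*$;
\item{\rm(ii)} $\beta=\beta_*\in(0,\alpha)$ and $\Lambda$ satisfies {\rm(\ref{growth})}.
\end{description}
\label{thm-main}
\end{thm}

{\bf Proof}. In case (i) we may assume $\beta>0$, by increasing $\beta$ slightly if necessary. Replace every band with
$[a_i-\delta,b_i+\delta]$. For small $\delta>0$, both (\ref{bands}) and the finitely many strict inequalities (\ref{NR}) persist, and
the spectral radius formula gives (\ref{growth}) for the new bands. So in both cases we may assume (\ref{growth}) and
(\ref{standing}).

Rescale $F$ as in Section 3 so that $K\eta\le1/(2m^2)$ in (\ref{Test}). By Lemma \ref{lm-T}, ${\cal T}$ maps ${\cal K}$
into itself and is a contraction for $\|\cdot\|_{(0)}$. By Lemma \ref{lm-compl} it has a fixed point $h$.
Near $O$, equation (\ref{cohom}) is then (\ref{heq}). In other words, $\Psi:={\rm id}+h$ satisfies $\Psi\circ\Lambda=F\circ\Psi$.
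The mapping $\Psi$ is $C^{1,\beta}$ by (\ref{hB}), and $D\Psi(O)={\rm id}$. Its local inverse $\Phi$ solves (\ref{conj}) and is
$C^{1,\beta}$, because $D\Phi=(D\Psi\circ\Phi)^{-1}$. Undoing the rescaling gives the result. \qquad$\Box$

For $C^{1,1}$ mappings the condition $\beta_*>0$ takes a familiar form.

\begin{cor}
Let $\alpha=1$ in Theorem \ref{thm-main} and let the bands be disjoint. Then $\beta_*>0$ if and only if {\rm(\ref{band})} and
{\rm(\ref{NRband})} hold, and in this case $F$ is $C^{1,\beta}$ linearizable for all $\beta\in[0,1]$ with $\beta<\beta_*$.
In particular, a $C^{1,1}$ hyperbolic local diffeomorphism of $\mathbb{R}^n$ satisfying {\rm(\ref{Bel})} is $C^{1,\beta}$
linearizable for some $\beta>0$.
\label{cor-11}
\end{cor}

{\bf Proof}. Consider (\ref{NR}) with $\alpha=1$ and $\beta=0$. For the mixed pairs it is (\ref{NRband}).
For a pair $(j,d)$ it says that $a_i>b_d+b_j$ or $b_i<a_j$. The second inequality holds exactly when $i<j$.
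The first is trivial for $i>d$, and for $j\le i\le d$ it is most restrictive when $j=i$, where it is the first half of (\ref{band}).
The pairs $(d+1,k)$ give the second half by the symmetry. In $\mathbb{R}^n$, (\ref{band}) is automatic and (\ref{NRband}) is
(\ref{Bel}). \qquad$\Box$

\begin{re}
{\rm
For $\alpha=1$ and $X=\mathbb{R}^n$, a mixed pair contributes to (\ref{bstar}) the numbers
\begin{align*}
\frac{|a_i-a_j-a_k|}{a_k-a_j},
\end{align*}
which measure the distance from the resonances excluded in (\ref{Bel}). For instance, $\Lambda={\rm diag}(1/2,4,16)$ violates
(\ref{gap}) but has $\beta_*=1/5$. Every $C^{1,1}$ mapping with this linear part is therefore $C^{1,1/5}$ linearizable.
}
\end{re}

\begin{re}
{\rm
Theorem \ref{thm-main} contains \cite[Theorem 1]{ZZJ}. Assume (\ref{gap}) and (\ref{band}), and let $\alpha=1$.
The exponents obtained there are smaller than $\hat\beta:=\min\{\beta_s,\beta_u,\beta_1,\beta_m\}<1$, where
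$\beta_s:=(a_{d+1}-b_m-b_d)/(b_m-b_d)$, $\beta_d:=1$,
\begin{align*}
\zeta_i:=\min\Big\{\beta_{i+1},\frac{b_i}{a_{i+1}}-1\Big\},\qquad
\beta_i:=\min\Big\{\zeta_i,\frac{a_i-b_d-b_i}{\zeta_ib_d-b_i}\,\zeta_i\Big\}\qquad(i<d),
\end{align*}
and $\beta_u,\beta_m$ are the counterparts of $\beta_s,\beta_1$ under the symmetry. We check that $\beta_*\ge\hat\beta$.
For a mixed pair and $i>d$, the first quotient in (\ref{bstar}) is smallest for $(i,j,k)=(d+1,d,m)$, where it equals $\beta_s$.
For a pair $(j,d)$ and $i<j$, the second quotient is $b_i/a_j-1\ge\zeta_i\ge\beta_1$.
For $j\le i<d$ we have $\hat\beta\le\beta_i\le(a_i-b_d-b_i)/(b_d-b_i)$, whence
$a_i\ge\theta^+_{id}(\hat\beta)\ge\theta^+_{jd}(\hat\beta)$. For $i\ge d$ we have $a_i>2b_d\ge\theta^+_{jd}(\hat\beta)$.
The other triples are symmetric to these.

The inequality can be strict. For $\Lambda={\rm diag}(1/16,1/8,1/2,32)$, condition (\ref{gap}) holds and (\ref{band}) does not allow two
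eigenvalues to be put in one band. One finds $\hat\beta=1/11$, whereas $\beta_*=1/6$. The same values belong to any operator with this spectrum.
So the exponent of \cite{ZZJ} is not sharp in general, in finite or in infinite dimensions.
}
\label{re-comp}
\end{re}

\begin{re}
{\rm
Since the bands may touch, no band condition is needed for a $C^{1,1}$ mapping of a Hilbert space whose linear part is normal.
Suppose that (\ref{Bel}) holds for all points of $\sigma(\Lambda)$. The spectral projections of $\Lambda^*\Lambda$ give a splitting
(\ref{split}) into bands of arbitrarily small width $\delta$, each meeting $\log|\sigma(\Lambda)|$.
For small $\delta$, (\ref{NR}) with $\beta=0$ holds for the mixed pairs by compactness. It holds for the pairs $(j,d)$ because $b_i\ge a_j$ implies
$a_i\ge b_j-2\delta>b_j+b_d$, and for the pairs $(d+1,k)$ by the symmetry. Hence $\beta_*>0$.
}
\end{re}

\section{Remarks on sharpness}
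\setcounter{equation}{0}

We now prove that Theorem \ref{thm-main} cannot be improved. Planar examples were given in \cite{Sto,ZZ11,ZZ14,TL}, and a
contraction of a Hilbert space without $C^1$ linearization in \cite{RS3}.

\begin{thm}
Let $\alpha\in(0,1]$.
\begin{description}
\item{\rm(i)} Let a system of bands and $\beta\in[0,\alpha]$ with $\beta\ge\beta_*$ be given. Then there is a $C^{1,\alpha}$ local
diffeomorphism of a Hilbert space whose linear part has these bands and which has no $C^{1,\beta}$ linearization.
\item{\rm(ii)} Let $\Lambda$ be an invertible hyperbolic real matrix with $\beta_*<\alpha$. Then there is a $C^{1,\alpha}$ local diffeomorphism with linear
part $\Lambda$ which has no $C^{1,\beta}$ linearization for any $\beta>\max\{\beta_*,0\}$, and no $C^1$ linearization if $\beta_*\le0$.
\item{\rm(iii)} Let $\Lambda$ be an invertible hyperbolic real matrix, diagonalizable over $\mathbb{C}$, with $\beta_*=\alpha$. Then there is a $C^{1,\alpha}$
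local diffeomorphism with linear part $\Lambda$ which has no $C^{1,\alpha}$ linearization.
\end{description}
\label{thm-sharp}
\end{thm}

For (i) and (ii) we follow a grid of nine points along its orbit. The mapping acts linearly on them, except that it displaces the central
point once. This displacement is then compared with second differences of $\Phi$ at the two ends of the orbit.
Below, constants may depend on $F$ and $\Phi$ but not on $r,M,N$ or $n$, and $\asymp$ means equality up to such constant factors.

\begin{lm}
Let $\Lambda$ be an invertible hyperbolic operator on a Hilbert space $X$. Let $v_1,v_2,v_3$ be unit vectors with $v_1\perp v_2$, let $Y$ be
their span and let $z:=v_1+v_2$. Suppose that for some $\delta\in(0,1/10)$ the cone ${\cal C}:=\{ry:r>0,\ \|y-z\|<2\delta\}$ satisfies
\begin{align}
\Lambda^n({\cal C}\cap Y)\cap{\cal C}=\emptyset,\qquad\forall n\ne0.
\label{cone}
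\end{align}
Then there is a $C^{1,\alpha}$ mapping $F$ with $F(O)=O$, $DF(O)=\Lambda$ and the following property.
If $F$ has a $C^{1,\beta}$ linearization, then there are $c>0$ and a nondecreasing function $\omega$, with $\omega(t)\le Kt^{1+\beta}$ and with
$\omega(t)=o(t)$ as $t\to0$ if $\dim X<\infty$, such that
\begin{align}
r^{1+\alpha}\|\Lambda^Nv_3\|\le\omega(r\|\Lambda^Nv_1\|)
+\frac{\|(\Lambda^*)^{M+N}\Lambda^Nv_3\|}{\|\Lambda^Nv_3\|}\,\omega(r\|\Lambda^{-M}v_2\|)
\label{test}
\end{align}
for all sufficiently small $r=2^{-\nu}$, $\nu\in\mathbb{N}$, and all integers $M,N\ge1$ satisfying
\begin{align}
r\|\Lambda^nv_1\|,\ r\|\Lambda^nv_2\|\le c~~(-M\le n\le N),\qquad r^{1+\alpha}\|\Lambda^nv_3\|\le c~~(0\le n\le N).
\label{adm}
\end{align}
\label{lm-test}
\end{lm}

{\bf Proof}. Let $\varrho$ be a smooth function of $\|x\|^2$ with $\varrho(O)=1$ and $\varrho(x)=0$ for $\|x\|\ge1/2$. Put
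\begin{align*}
F(x):=\Lambda(x+g(x)v_3),\qquad g(x):=\sum_{r=2^{-\nu},\ \nu\ge1}r^{1+\alpha}\varrho\Big(\frac{x-rz}{\delta r}\Big).
\end{align*}
The terms of $g$ have disjoint supports contained in ${\cal C}$. The derivative of each term is bounded by $Kr^\alpha$ and has Lipschitz
constant at most $Kr^{\alpha-1}$, so its $\alpha$-H\"older constant is at most $K$. Hence $g$ is $C^{1,\alpha}$, $g(O)=0$ and $Dg(O)=0$.

Let $\Phi$ be a $C^{1,\beta}$ linearization. Since $D\Phi(O)$ commutes with $\Lambda$, we may assume that $D\Phi(O)={\rm id}$.
Choose $c$ so that, on the closed ball of radius $4c$, $\Phi$ is $C^{1,\beta}$, (\ref{conj}) holds and $\|D\Phi-{\rm id}\|\le1/2$. Let
\begin{align*}
\omega(t):=2\sup\{\|\Phi(x+y)-2\Phi(x)+\Phi(x-y)\|:~\|x\pm y\|\le4c,~\|y\|\le t\}.
\end{align*}
This function has the stated properties; in finite dimensions we use the uniform continuity of $D\Phi$.

For $p,q\in\{-1,0,1\}$ let $y_{pq}:=r(z+p\delta v_1+q\delta v_2)$, and let $y':=y_{00}+r^{1+\alpha}v_3$.
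For $r^\alpha<2\delta$ these ten points lie in ${\cal C}\cap Y$. We have $g(y_{00})=r^{1+\alpha}$ and, since $\delta<1/10$, $g(y_{pq})=0$ for
$(p,q)\ne(0,0)$. By (\ref{cone}), $F^{M+N}$ therefore maps $\Lambda^{-M}y_{pq}$ to $\Lambda^Ny_{pq}$ if $(p,q)\ne(0,0)$, and maps
$\Lambda^{-M}y_{00}$ to $\Lambda^Ny'$. By (\ref{adm}) these orbit segments stay in the ball of radius $4c$.
With $c_{\pm1}:=1$ and $c_0:=-2$, equation (\ref{conj}) yields
\begin{align*}
4\{\Phi(\Lambda^Ny')-\Phi(\Lambda^Ny_{00})\}
=\Lambda^{M+N}\sum_{p,q}c_pc_q\Phi(\Lambda^{-M}y_{pq})-\sum_{p,q}c_pc_q\Phi(\Lambda^Ny_{pq}).
\end{align*}
Summing over $q$ first, we see that the first sum has norm at most $2\omega(r\|\Lambda^{-M}v_2\|)$. Summing over $p$ first, we see that the second has
norm at most $2\omega(r\|\Lambda^Nv_1\|)$. Now take the inner product with $\Lambda^Nv_3/\|\Lambda^Nv_3\|$.
Since $\|D\Phi-{\rm id}\|\le1/2$, the left-hand side gives at least $2r^{1+\alpha}\|\Lambda^Nv_3\|$, and (\ref{test}) follows. \qquad$\Box$

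{\bf Proof of Theorem \ref{thm-sharp}}. A mapping and its inverse have the same linearizations, so we may use the symmetry of Section 2.

(i) Since (\ref{NR}) fails, there is a triple with
\begin{align}
a_i\le\theta^+:=\theta^+_{jk}(\beta),\qquad b_i\ge\theta^-:=\theta^-_{jk}(\beta).
\label{fail}
\end{align}
By the symmetry we may assume $j\le d$. Define three positive sequences by
\begin{align*}
(\rho_1(n),\rho_2(n),\rho_3(n)):=\left\{
\begin{array}{ll}
(e^{a_jn},~e^{a_kn},~(1+n)e^{b_in}),&n\ge0,\\
(e^{b_jn},~e^{b_kn},~(1-n)e^{a_in}),&n\le0.
\end{array}\right.
\end{align*}
For $p=1,2,3$ take a copy of $\ell^2(\mathbb{Z})$ with its standard basis $(\epsilon_n)$ and the weighted shift
$\epsilon_n\mapsto(\rho_p(n+1)/\rho_p(n))\epsilon_{n+1}$. Let $v_p$ be the vector $\epsilon_0$ of this copy.
The weights converge as $n\to\pm\infty$, and the spectral radius formula shows that the three shifts have their spectra in the annuli of
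(\ref{split}) with the indices $j$, $k$ and $i$ respectively. Let $X_l$ be the orthogonal sum of the copies with index $l$ and of a plane on which
$\Lambda$ acts as ${\rm diag}(e^{a_l},e^{b_l})$, and let $X$ be the orthogonal sum of the $X_l$. The resulting operator $\Lambda$ has the given bands
and $\|\Lambda^nv_p\|=\rho_p(n)$. Condition (\ref{cone}) holds because $\Lambda^nY\perp z$ for $n\ne0$.

Suppose that the mapping of Lemma \ref{lm-test} has a $C^{1,\beta}$ linearization. The quotient in (\ref{test}) equals
$\rho_3(N)/\rho_3(-M)$, so that
\begin{align}
1\le Kr^{\beta-\alpha}\frac{\rho_1(N)^{1+\beta}}{\rho_3(N)}+Kr^{\beta-\alpha}\frac{\rho_2(-M)^{1+\beta}}{\rho_3(-M)}.
\label{contr1}
\end{align}
Take the largest $M$ allowed by (\ref{adm}). Then $r\asymp e^{b_jM}$, and the second term is at most
$Ke^{(a_i-\theta^+)M}/(1+M)$. It tends to $0$ with $r$ by (\ref{fail}).

If $k>d$, take also the largest $N$ allowed by (\ref{adm}); it tends to infinity as $r\to0$. Then either $r\asymp e^{-a_kN}$, and the first term is at most
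$Ke^{(\theta^--b_i)N}/(1+N)$, or $r^{1+\alpha}\rho_3(N)\asymp1$, and it is at most $Kr^{1+\beta}$. In both cases it tends to $0$ with $r$.
If $k=d$, then $a_i\le\theta^+<0$, so $i\le d$ and every $N$ is allowed once $r$ is small. The first term equals
$Kr^{\beta-\alpha}e^{(\theta^--b_i)N}/(1+N)$, which tends to $0$ as $N\to\infty$ with $r$ fixed. In either case (\ref{contr1}) is contradicted.

(ii) Take a triple at which the minimum (\ref{bstar}) is attained, and assume again that $j\le d$. Then $j<k$.
Otherwise $j=k=d$ and the first quotient must be $-\infty$. This means $a_i\le(1+\alpha)a_d$, and the second quotient is then
$a_i/a_d-1\ge\alpha>\beta_*$, which is impossible. So both denominators are positive, and (\ref{fail}) holds for $\beta\ge\beta_*$, with
strict inequalities for $\beta>\beta_*$.

Choose an inner product for which the $X_l$ are mutually orthogonal and $\|\Lambda_j\|\,\|\Lambda_k^{-1}\|<1$.
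The real Jordan form provides unit vectors $v_1\in X_j$, $v_2\in X_k$, $v_3\in X_i$ and an integer $\kappa\ge0$ such that
\begin{gather*}
\|\Lambda^nv_1\|\asymp e^{a_jn},\qquad\|\Lambda^nv_2\|\asymp e^{a_kn}\qquad(n\in\mathbb{Z}),\\
\|\Lambda^nv_3\|\asymp\|\Lambda_i^n\|\asymp(1+n)^\kappa e^{a_in}\qquad(n\ge0).
\end{gather*}
For small $\delta$ the ratio $\|\pi_jx\|/\|\pi_kx\|$ is close to $1$ on ${\cal C}$, and each application of $\Lambda$ multiplies it by at most
$\|\Lambda_j\|\,\|\Lambda_k^{-1}\|$. This gives (\ref{cone}).

Suppose that the mapping of Lemma \ref{lm-test} has a $C^{1,\beta}$ linearization. It is enough to reach a contradiction when
$\max\{\beta_*,0\}<\beta<\alpha$ and when $\beta=0\ge\beta_*$. Take the largest $M$ allowed by (\ref{adm}), so that $r\asymp e^{a_jM}$.
If $k>d$, take the largest $N$ allowed by the first part of (\ref{adm}), so that $r\asymp e^{-a_kN}$.
The second part then holds for small $r$, because $a_i\le\theta^+\le(1+\beta)a_k$ gives
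$r^{1+\alpha}\|\Lambda^nv_3\|\le Kr^{\alpha-\beta}(1+N)^\kappa$ for $0\le n\le N$. If $k=d$, then $a_i<0$ and we may take any $N\ge M$.
In both cases $M\le KN$, so the quotient in (\ref{test}) is at most $\|\Lambda_i^{M+N}\|\le Ke^{a_iM}\|\Lambda^Nv_3\|$.
Writing $\omega(t)=\omega_0(t)t^{1+\beta}$, we obtain from (\ref{test})
\begin{align*}
1\le K\omega_0(r\|\Lambda^Nv_1\|)\,R\,e^{(\theta^--a_i)N}+K\omega_0(r\|\Lambda^{-M}v_2\|)\,e^{(a_i-\theta^+)M},
\end{align*}
where $R:=1$ if $k>d$ and $R:=r^{\beta-\alpha}$ if $k=d$. Let $r\to0$; if $k=d$, first let $N\to\infty$.
If $\beta>\beta_*$, both exponentials tend to $0$ and $\omega_0$ is bounded. If $\beta=\beta_*=0$, the exponentials are bounded and both values of
$\omega_0$ tend to $0$, because $r\|\Lambda^Nv_1\|\asymp re^{a_jN}$ and $r\|\Lambda^{-M}v_2\|\asymp e^{(a_j-a_k)M}$ do. This is the desired contradiction.

(iii) If $1\le d<m$, the triple $(m,1,m)$ shows that $\beta_*\le\alpha|a_1|/(a_m+|a_1|)<\alpha$. So by the symmetry we may assume $d=m$.
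The triple $(1,1,m)$ then gives $a_1\ge(1+\alpha)a_m$, and strict inequality would imply (\ref{NR}) with $\beta=\alpha$.
Hence $a_1=(1+\alpha)a_m$, and we can use a resonant term in the classical way.

Let $\psi:X\to\mathbb{C}$ be a nonzero real-linear functional with $\psi\circ\Lambda=\mu\psi$ and $|\mu|=e^{a_m}$. It vanishes on $X_l$ for $l<m$.
Let $v$ be a complex eigenvector of $\Lambda_1$ with eigenvalue $\lambda$ and ${\rm Re}\,v\ne0$. Write $\lambda=|\mu|^\zeta$, where
$\zeta\in\mathbb{C}$ and ${\rm Re}\,\zeta=1+\alpha$. The mapping $g(x):={\rm Re}(|\psi(x)|^\zeta v)$, with $g:=O$ on $\ker\psi$, is $C^{1,\alpha}$,
takes values in $X_1$ and commutes with $\Lambda$. So $F:=\Lambda({\rm id}+g)$ satisfies $F^n(x)=\Lambda^n(x+ng(x))$.
Take a small $x\in X_m$ such that $|\psi(x)|$ is an integer power of $|\mu|$. Then $g(x)\ne O$ and
\begin{align*}
\|F^n(x)\|\le Ke^{a_mn},\qquad\|\pi_1F^n(x)\|\asymp ne^{a_1n}.
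\end{align*}
But a $C^{1,\alpha}$ linearization with $D\Phi(O)={\rm id}$ would give
\begin{align*}
\|\pi_1F^n(x)\|\le\|\Lambda^n\pi_1\Phi(x)\|+K\|F^n(x)\|^{1+\alpha}\le Ke^{a_1n},
\end{align*}
which is impossible for large $n$. \qquad$\Box$

A diagonalizable matrix satisfies (\ref{growth}). Thus Theorems \ref{thm-main} and \ref{thm-sharp} combine to the following classification.

\begin{cor}
Let $\Lambda$ be an invertible hyperbolic real matrix and $\alpha\in(0,1]$. Let $I$ be the set of $\beta\in[0,\alpha]$ such that every $C^{1,\alpha}$
local diffeomorphism fixing $O$ with linear part $\Lambda$ is $C^{1,\beta}$ linearizable. Then $I$ is nonempty if and only if $\beta_*>0$, and in this case
$\sup I=\min\{\alpha,\beta_*\}$. If $\Lambda$ is diagonalizable over $\mathbb{C}$, then
\begin{align*}
I=\left\{
\begin{array}{ll}
{[0,\beta_*]},&\mbox{if }~0<\beta_*<\alpha,\\
{[0,\alpha)},&\mbox{if }~\beta_*=\alpha,\\
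{[0,\alpha]},&\mbox{if }~\beta_*>\alpha.
\end{array}\right.
\end{align*}
\end{cor}

For a planar saddle, (\ref{bstar}) gives $\beta_*=\alpha\min\{|a_1|,a_2\}/(|a_1|+a_2)$, which for $\alpha=1$ is the exponent of
\cite[Corollary 2]{ZZJ} without the loss $\varepsilon$. For a planar contraction with $a_1<(1+\alpha)a_2$ it gives the
exponent $\alpha a_1/(a_1-a_2)-1$ of \cite{ZZ11} whenever this number is positive.
In higher dimensions the threshold is not determined by pairs of eigenvalues. For $\alpha=1$ and $(a_1,a_2,a_3)=(-18,-15,-5)$
we have $\beta_*=1/5$, while each of the three planar subsystems has a threshold of at least $5/13$.

We have not decided whether the endpoint $\beta_*$ can be attained for matrices with nontrivial Jordan blocks, nor whether
Theorem \ref{thm-main} holds in Banach spaces without bump functions.

\end{document}
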